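\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\def\s{\dot{s}}
\def\rk{{\rm rk}}
\def\I{{\cal I}}
\def\O{{\cal O}}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical twisted conjugacy classes and twisted involutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be a diagram involution of a simple algebraic group in good odd characteristic. By a theorem of G.~Carnovale, a $\theta$-twisted conjugacy class is spherical exactly when all the Bruhat cells it meets are indexed by twisted involutions. We deduce this from one computation in a minimal parabolic subgroup and one dimension count. The proof uses no classification, and it is valid for every connected reductive group in every characteristic. It also gives J-H.~Lu's dimension formula in the same generality.
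\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. An automorphism $\theta$ of $G$ gives an action of $G$ on itself, in which $g$ sends $x$ to $gx\theta(g)^{-1}$. The orbits are the $\theta$-twisted conjugacy classes, and a class is spherical if it contains a dense $B$-orbit. Symmetric spaces are the basic examples. Their $B$-orbits lie in cells $BwB$ for which $w$ is a twisted involution, that is, $w\theta(w)=1$ (\cite{results,RS}).

For $\theta=1$, Cantarini, Carnovale and Costantini \cite{ccc} characterized the spherical classes of a complex simple group by a formula for their dimension. Carnovale \cite{mathZ,fourier} then showed, in zero or good odd characteristic, that these are the classes meeting only cells of involutions. Costantini \cite{cost} dealt with the other characteristics while completing the classification of spherical classes. For arbitrary $\theta$, Lu \cite{lu} found a short proof of the dimension formula in characteristic zero, based on the Killing form. That argument does not determine whether the smaller cells met by the class correspond to twisted involutions.

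The characterization by twisted involutions is the main theorem of \cite{car}, where $G$ is simple, $\theta$ comes from an involution of the Dynkin diagram and the characteristic is good and odd. One implication is proved there by means of the Richardson--Springer monoid, Knop's action of $W$ on $B$-orbits and Springer's theory of subexpressions. The converse is much longer. It goes through Lu's list of the cells that can meet a class densely, analyzes the root coordinates of a representative in each case, and needs a separate argument in type $D_{2n}$. Our purpose is to prove the following statement, which contains that theorem, without these tools.

\medskip

\noindent{\bf Theorem} {\em Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. Let $\theta$ be an automorphism of $G$ stabilizing $B$ and $T$, with $\theta^2=1$. A $\theta$-twisted conjugacy class $C$ is spherical if and only if $w\theta(w)=1$ for all $w\in W$ with $C\cap BwB\neq\emptyset$.}

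\medskip

The condition on the order of $\theta$ is needed, since the statement is false for triality (\cite[Section 4]{car}). The proof also yields Lu's formula, which was obtained for diagram involutions in good odd characteristic in \cite[Section 8]{car}. Let $w_C\in W$ be the element for which $C\cap Bw_CB$ is dense in $C$.

\medskip

\noindent{\bf Theorem} {\em Under the same hypotheses, $C$ is spherical if and only if
$$\dim C=\ell(w_C)+\rk(1-w_C\theta).$$}

The main point is that we never describe the intersection of $C$ with the top cell $Bw_CB$. If $C$ meets only cells of twisted involutions, one can descend from the top cell to $B$ through minimal parabolic subgroups, losing at most one dimension at each step, while $\ell(w)+\rk(1-w\theta)$ drops by exactly two. So $C\cap B$ is large. On the other hand, Steinberg's inequality says that $C\cap B$ has at most about half the dimension of $C$. The two estimates together bound $\dim C$ by the dimension of a $B$-orbit.

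Several ingredients are known, and we reprove them in the form we need. Lemma \ref{lower} is from \cite[Theorem 5]{ccc}, and its twisted form is in \cite[Theorem 4.1]{bad} and \cite[Lemma 2.1]{lu}. Lemma \ref{steps} is part of the combinatorics of twisted involutions in \cite{results,RS}; for the associated rank function see \cite{hult}. Lemma \ref{half} is a version of the inequality of Steinberg \cite{desing}, studied for disconnected groups by Spaltenstein \cite{spalt}, and we prove it by Steinberg's method of counting triples. Moving between cells by a minimal parabolic subgroup goes back to Deligne and Lusztig \cite[proof of Theorem 1.6]{DL}. It was applied to conjugacy classes in \cite{EG,clt}, and to spherical ones in \cite{mathZ,car} and \cite[Section 5]{sheets}. What is new here, as far as we know, is the dichotomy in Proposition \ref{dichotomy} and its combination with Steinberg's inequality.

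Section \ref{notation} fixes the notation and states the two general theorems that we quote. Section \ref{twisted} contains the computation in a minimal parabolic subgroup. The two implications of the first theorem are proved in Sections \ref{spherical} and \ref{involutive}, and the dimension formula is deduced in Section \ref{formula}.

\section{Notation}\label{notation}

Throughout, $k$ is an algebraically closed field and $G$, $B$, $T$, $\theta$ are as in the first theorem above. We allow $\theta=1$. If $G$ is simple, an involution of the Dynkin diagram that preserves the character group of $T$ lifts to an automorphism preserving a pinning. Its square fixes the pinning pointwise, so it is trivial. Thus the setting of \cite{car} is included, for every isogeny type.

We write $U$ and $U^-$ for the unipotent radicals of $B$ and of the opposite Borel subgroup, $\Delta$ for the set of simple roots, and $X_\beta=\{x_\beta(\xi)\mid\xi\in k\}$ for the root subgroup of a root $\beta$. For $\alpha\in\Delta$, the minimal parabolic subgroup $P_\alpha$ has Levi subgroup $L_\alpha=\langle T,X_{\alpha},X_{-\alpha}\rangle$ and unipotent radical $Q_\alpha$. We have $U=Q_\alpha X_\alpha$, and $X_\beta\subset Q_\alpha$ for every positive root $\beta\neq\alpha$. We choose a representative $\s_\alpha$ of the reflection $s_\alpha$ and the parametrization of $X_{-\alpha}$ so that the usual identity in $SL_2$ gives
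\begin{equation}\label{sl2}
x_{-\alpha}(\xi)\in X_\alpha\,\s_\alpha\,\alpha^\vee(\xi)\,X_\alpha\qquad(\xi\in k^*).
\end{equation}
Recall that $P_\alpha=B\cup Bs_\alpha B$ and $Bs_\alpha B=X_\alpha\s_\alpha B$.

We shall work in the coset $G\theta$ of $G\rtimes\langle\theta\rangle$ and in the coset $W\theta$ of $W\rtimes\langle\theta\rangle$. An element $w\in W\theta$ acts on $T$ and on the roots. Its length $\ell(w)$ is the number of positive roots that it makes negative, so $\theta$ is the only element of length zero in $W\theta$. We put
$$d(w)=\ell(w)+\rk(1-w),\qquad \I=\{w\in W\theta\mid w^2=1\},$$
the rank being taken on the rational cocharacter space of $T$. For $\sigma\in W$ we have $\sigma\theta\in\I$ if and only if $\sigma$ is a twisted involution.

As $\theta$ normalizes $B$ and $T$, the Bruhat decomposition and the rules for multiplying cells carry over to $G\theta=\bigsqcup_{w\in W\theta}BwB$. Let $U_w=U\cap wU^-w^{-1}$, a group of dimension $\ell(w)$. Each $x\in BwB$ is uniquely a product $anv$, where $a\in U_w$, $v\in U$ and $n$ is a representative of $w$ in the normalizer of $T$. We set $\nu(x)=n$. Then $\nu$ is constant on the double cosets of $U$.

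Besides the basic structure theory of reductive groups, we use two results, both valid in all characteristics.
\begin{itemize}
\item[(A)] Every automorphism of a connected linear algebraic group stabilizes some Borel subgroup (\cite[Theorem 7.2]{endo}).
\item[(B)] If a transitive $G$-variety has a dense $B$-orbit, then it has finitely many $B$-orbits (\cite{brion,vin} in characteristic zero, \cite[Section 2]{knop} in general).
\end{itemize}

\section{Twisted conjugacy classes}\label{twisted}

Write $g*x=gxg^{-1}$. The map $x\mapsto x\theta$ turns the twisted action of $G$ on itself into the action $*$ on $G\theta$, and it takes $B\sigma B$ to $B\sigma\theta B$. From now on a twisted conjugacy class $C$ is therefore viewed as a $G$-orbit in $G\theta$, and $C\cap Bw_C\theta B$ is dense in $C$. By (A), every element of $C$ normalizes a conjugate of $B$. Since $B$ is its own normalizer in $G$, this gives
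\begin{equation}\label{nonempty}
C\cap B\theta\neq\emptyset.
\end{equation}

\begin{definition}
Following \cite{car}, we call $C$ {\em involutive} if $C\subset\bigcup_{w\in\I}BwB$.
\end{definition}

\begin{lemma}\label{lower}
If $w\in W\theta$ and $x\in BwB$, then $\dim B*x\geq d(w)$.
\end{lemma}
\pf After conjugating by $U$ we may suppose that $x=nv$, with $n=\nu(x)$ and $v\in U$. For $a\in U_w$ and $t\in T$ we have
$$(at)*x=a\,(tnt^{-1})\,(tvt^{-1}a^{-1}),$$
and the last factor lies in $U$. So $(at)*x$ determines $a$ and $tnt^{-1}$. Hence the fibers of the map $U_w\times T\to B*x$ have dimension at most $\dim T^w=\dim T-\rk(1-w)$, where $T^w$ is the group of fixed points of $w$ in $T$.\epf

In the rest of this section we fix $\alpha\in\Delta$ and omit the subscript from $s_\alpha$, $\s_\alpha$, $P_\alpha$, $L_\alpha$ and $Q_\alpha$. For $u\in\I$ with $u\alpha>0$ we put
$$u^+=\begin{cases}su&\text{if }u\alpha=\alpha,\\ sus&\text{if }u\alpha\neq\alpha.\end{cases}$$

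\begin{lemma}\label{steps}
We have $u^+\in\I$, $\ell(u^+)>\ell(u)$ and $d(u^+)=d(u)+2$. Every $w\in\I$ with $w\alpha<0$ is of the form $u^+$.
\end{lemma}
\pf Since $u^{-1}\alpha=u\alpha>0$, we have $\ell(su)=\ell(u)+1$. If $u\alpha=\alpha$, then $u$ commutes with $s$, so $su\in\I$. Moreover $su$ agrees with $u$ on $\ker\alpha$, while $u\alpha^\vee=\alpha^\vee$ and $su\alpha^\vee=-\alpha^\vee$. Thus the rank also increases by one. If $u\alpha\neq\alpha$, then $su\alpha>0$, so $\ell(sus)=\ell(u)+2$; the rank does not change because $sus$ is conjugate to $u$.

For the last assertion, take $u=sw$ if $w\alpha=-\alpha$, and $u=sws$ otherwise. In the first case $u\alpha=\alpha$. In the second, $u\alpha=s(-w\alpha)$ is positive and different from $\alpha$.\epf

Both implications of the main theorem rest on the next result.

\begin{proposition}\label{dichotomy}
Let $u\in\I$ with $u\alpha>0$, and let $\O$ be an orbit for the $*$-action of $P$ on $PuP$. Then one of the following holds.
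\begin{itemize}
\item[{\rm (i)}] $\O$ meets $BuB$ and is contained in $BuB\cup Bu^+B$.
\item[{\rm (ii)}] $\O$ meets $BsuB$, where $su\notin\I$, and $\O$ contains infinitely many $B$-orbits.
\end{itemize}
\end{proposition}
\pf If $\O$ meets $BuB$, then
$$\O\subset BuB\cup (BsB)(BuB)(BsB)\subset BuB\cup Bu^+B$$
by the rules for multiplying cells and the lengths computed above, so (i) holds. In general, let $n$ be a representative of $u$. As $p_1np_2$ is $P$-conjugate to $p_2p_1n$ for $p_1,p_2\in P$, the orbit $\O$ contains an element $x=pn$ with $p\in P$.

\smallskip

\noindent{\bf Case $u\alpha=\alpha$.} Here $n$ normalizes $L$ and its Borel subgroup $B_L=B\cap L$. Write $x=qln$ with $q\in Q$ and $l\in L$. By (A), applied to $L$, there is $g\in L$ such that $g*(ln)$ normalizes $B_L$. This element lies in $Ln$, hence in $B_Ln$. Thus $g*x\in QB_Ln=Bn$, and (i) holds.

\smallskip

\noindent{\bf Case $u\alpha\neq\alpha$.} If $p\in B$ we are again in (i), so let $p\in BsB$. Then $x\in BsuB$, and $(su)^2=s\,s_{u\alpha}\neq1$. It remains to find infinitely many $B$-orbits in $\O$.

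After replacing $n$ by another representative of $u$, we have $x\in a\s Un$ for some $a\in X_\alpha$. Put $\Omega=QnQ$. The group $X_\alpha$ normalizes $Q$, and $nX_\alpha n^{-1}=n^{-1}X_\alpha n=X_{u\alpha}\subset Q$. Therefore
$$X_\alpha\Omega=\Omega=\Omega X_\alpha.$$
In particular $Un\subset\Omega$, and $y=a^{-1}*x$ lies in $\s\Omega$. For $\xi\in k^*$, let $y_\xi=x_{-\alpha}(\xi)^{-1}*y\in\O$. Using $X_{-\alpha}\s=\s X_\alpha$, formula \eqref{sl2}, and the fact that $L$ normalizes $Q$, we obtain
$$y_\xi\in\s\,\Omega\,x_{-\alpha}(\xi)\subset\s\,\Omega\,\s\,\alpha^\vee(\xi)X_\alpha\subset U\,m\,\alpha^\vee(\xi)\,U,\qquad\text{where } m=\s n\s.$$
The element $m$ represents $u^+\in\I$. Now conjugation of $z\in Bu^+B$ by $B$ changes $\nu(z)$ by conjugation by $T$, and $\nu(z)^2$ lies in $T$. Hence $\nu(z)^2$ is constant on each $B$-orbit in $Bu^+B$. On our family its value is
$$\nu(y_\xi)^2=m^2\,\lambda(\xi),\qquad\text{where }\lambda=\alpha^\vee+u^+\alpha^\vee.$$
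Since $u\alpha\neq-\alpha$, we have $u^+\alpha=-su\alpha\neq-\alpha$. So the cocharacter $\lambda$ is nonzero and takes infinitely many values. This proves (ii).\epf

\section{Spherical twisted conjugacy classes}\label{spherical}

\begin{theorem}\label{first}
Every spherical twisted conjugacy class is involutive.
\end{theorem}
\pf Let $C$ be spherical and let $C'=C\cap\bigcup_{w\in\I}BwB$. This set is $B$-stable, and it is non-empty by \eqref{nonempty}, because $\theta\in\I$. Take $\alpha\in\Delta$ and $x\in C'$, say $x\in BwB$. By Lemma \ref{steps}, $w$ equals $u$ or $u^+$ for some $u\in\I$ with $u\alpha>0$, so $x\in P_\alpha uP_\alpha$. By (B), alternative (ii) of Proposition \ref{dichotomy} cannot hold for $P_\alpha*x$. Hence $P_\alpha*x\subset BuB\cup Bu^+B$, and $C'$ is $P_\alpha$-stable. As $B$ and the $P_\alpha$ generate $G$, we get $C'=C$.\epf

\section{Involutive twisted conjugacy classes}\label{involutive}

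We now estimate the dimension of $C\cap BwB$, starting from the smallest cell. The first lemma holds for all classes.

\begin{lemma}\label{half}
For every twisted conjugacy class $C$ we have
$$2\dim(C\cap B\theta)\leq\dim C+\rk(1-\theta).$$
\end{lemma}
\pf Put $D=C\cap B\theta$ and $r=\rk(1-\theta)$. On $B\theta$ the map $\nu$ is the projection to $T\theta$. We first show that $\dim\nu(D)\leq r$. Embed $G$ in a general linear group so that $B$ is triangular and $T$ is diagonal. If $y\in D$ and $\nu(y)=t\theta$, then $y^2\in Ut\theta(t)$, so the diagonal entries of $t\theta(t)$ are the eigenvalues of $y^2$. These do not depend on $y\in C$, so there are finitely many possibilities for $t\theta(t)$. The kernel of the endomorphism $t\mapsto t\theta(t)$ of $T$ has dimension $\dim T-\rk(1+\theta)=r$, and the claim follows.

For $\sigma\in W$ with representative $\dot\sigma$, let $D_\sigma=\{y\in D\mid\dot\sigma*y\in D\}$. If $y,y'\in D_\sigma$ and $\nu(y)=\nu(y')$, then $y'y^{-1}$ lies in $U\cap\dot\sigma^{-1}B\dot\sigma$, which has dimension $\dim U-\ell(\sigma)$. Hence
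$$\dim D_\sigma\leq r+\dim U-\ell(\sigma).$$

Now consider the variety
$$Z=\{(g,y)\in G\times D\mid g*y\in D\}.$$
The fiber of the projection $Z\to G$ over a point $b\dot\sigma b'$ of $B\sigma B$ is $b'^{-1}*D_\sigma$. Since $\dim B\sigma B=\dim B+\ell(\sigma)$, we get $\dim Z\leq\dim G+r$. On the other hand, $(g,y)\mapsto(y,g*y)$ maps $Z$ onto $D\times D$, and its fibers are cosets of centralizers of elements of $C$. So $\dim Z=2\dim D+\dim G-\dim C$. Comparing the two expressions proves the lemma.\epf

\begin{proposition}\label{descent}
Let $C$ be involutive. If $w\in W\theta$ and $C\cap BwB\neq\emptyset$, then
$$2\dim(C\cap BwB)\leq\dim C+d(w).$$
In particular, $\dim C\leq d(w_C\theta)$.
\end{proposition}
\pf We use induction on $\ell(w)$. For $w=\theta$ this is Lemma \ref{half}. Otherwise there is $\alpha\in\Delta$ with $w\alpha<0$. Since $w\in\I$, Lemma \ref{steps} gives $w=u^+$ with $\ell(u)<\ell(w)$ and $d(w)=d(u)+2$. Put $Y=C\cap BuB$.

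As $C$ is involutive, alternative (ii) of Proposition \ref{dichotomy} cannot hold for any $P_\alpha$-orbit in $C\cap P_\alpha uP_\alpha$. So all these orbits meet $Y$. In particular $Y$ is non-empty and, being $B$-stable, it satisfies
$$C\cap BwB\subset P_\alpha*Y=Y\cup (X_\alpha\s_\alpha)*Y.$$
Therefore, by induction,
$$2\dim(C\cap BwB)\leq2\dim Y+2\leq\dim C+d(u)+2=\dim C+d(w).$$
For $w=w_C\theta$ the left-hand side is $2\dim C$, which gives the last assertion.\epf

The main theorem follows.

\begin{theorem}\label{main}
A twisted conjugacy class is spherical if and only if it is involutive.
\end{theorem}
\pf One direction is Theorem \ref{first}. Conversely, let $C$ be involutive and take $x\in C\cap Bw_C\theta B$. By Proposition \ref{descent} and Lemma \ref{lower},
\begin{equation}\label{chain}
\dim C\leq d(w_C\theta)\leq\dim B*x\leq\dim C.
\end{equation}
Since $C$ is irreducible, $B*x$ is dense in $C$.\epf

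\section{The dimension formula}\label{formula}

\begin{theorem}
A twisted conjugacy class $C$ is spherical if and only if $\dim C=\ell(w_C)+\rk(1-w_C\theta)$. In this case $C\cap Bw_C\theta B$ is a single $B$-orbit.
\end{theorem}
\pf The right-hand side of the formula is $d(w_C\theta)$. If $C$ is spherical, it is involutive by Theorem \ref{first}, and \eqref{chain} gives the formula. If the formula holds, then every $B$-orbit in $C\cap Bw_C\theta B$ is dense in $C$ by Lemma \ref{lower}. So $C$ is spherical, and there is only one such orbit.\epf

\begin{remark}{\rm
All dimensions above are computed from fibers of morphisms, and never from tangent spaces. This is why neither the separability of orbit maps nor the non-degeneracy of the Killing form, both needed in \cite{lu}, plays a role. We do not recover the dimension formula for triality, which Lu's argument covers in characteristic zero: both Theorem \ref{first} and Proposition \ref{descent} start from the fact that $\theta\in\I$.}
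\end{remark}

\end{document}
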